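\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title{Aubry--Mather sets of nonzero energy\\ for contact Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
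\maketitle

\begin{abstract}
The Aubry and Mather sets known for Tonelli contact Hamiltonian systems lie in the zero energy level and do not come in a family indexed by cohomology. We construct such a family without any monotonicity assumption. Between two subsolutions of the Hamilton--Jacobi equation, each regular cohomology class has a compact action minimizing set of nonzero energy, and a Lipschitz graph theorem holds. We then show that a bounded gap in the set of weak KAM solutions is of one of two kinds. The first is the irreversible situation studied by Jin, Yan and Zhao. In the second, the rotation set is a convex body, the new sets are joined to the Ma\~n\'e slices by heteroclinic orbits, and their rotation is the speed of travelling fronts. The fundamental group then forces closed orbits and positive entropy.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

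Throughout, $M$ is a closed connected Riemannian manifold. We write $q=(x,u)$ for points of $J^0=M\times\R$ and $z=(x,u,p)$ for points of $J^1=T^*M\times\R$, and $\pi:J^1\to J^0$ is the front projection. A smooth \textbf{contact Hamiltonian} $H:J^1\to\R$ generates the local flow $\Phi^t_H$ of
\begin{equation}\label{ch}
\dot x=\partial_pH,\qquad \dot p=-\partial_xH-\partial_uH\,p,\qquad \dot u=p\cdot\partial_pH-H .
\end{equation}
Our standing assumptions are:
\begin{enumerate}
\item[(H1)] $\partial^2_{pp}H$ is positive definite;
\item[(H2)] $H$ is superlinear in $p$, uniformly for $(x,u)$ in compact sets;
\item[(H3)] $|\partial_uH|\le\lambda$ for some constant $\lambda$.
\end{enumerate}
Along an orbit,
\begin{equation}\label{energy}
\frac{d}{dt}H=-\partial_uH\cdot H ,
\end{equation}
so the flow preserves the sign of the energy $H$, though not its value.

\subsection{Previous work on action minimizing sets}

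Mather's theory \cite{M1,M2} attaches to a classical Tonelli Hamiltonian a whole family of invariant sets, one for each class in $H^1(M,\R)$. This family supplies orbits with prescribed rotation, and its members are the ends of the variational connecting orbits.

The contact theory \cite{WWY3,WWY4,NW}, like its conformally symplectic predecessor \cite{MS}, has no such parameter, because adding a closed $1$-form to $p$ changes the flow. Its invariant sets are attached to the solutions of
\begin{equation}\label{hj}\tag{HJ}
H(x,u,d_xu)=0,
\end{equation}
and all of them lie in $H^{-1}(0)$. So do the Mather measures used in the recent stability theory \cite{RWY,JYZ2}. If $\partial_uH$ has a strict sign, nothing else can be expected, since by \eqref{energy} all recurrence has zero energy; see \cite{JY}.

Without monotonicity, Jin, Yan and Zhao \cite{JYZ} found minimizing orbits of nonzero energy, but these are transient. They assume that the forward and backward solution semigroups, started from the same function, converge to solutions $v_+<u_-$. They then construct heteroclinic orbits from the invariant set of $v_+$ to that of $u_-$, and prove that no orbit goes back.

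On the side of the equation, effective Hamiltonians exist when $H$ is periodic in $u$ \cite{IM,MNT}, and \cite{MNT} discusses a possible generalization of Aubry--Mather theory to that setting. The solution semigroup can be chaotic \cite{WYZ}, through a mechanism that lives on $H^{-1}(0)$. To our knowledge, there has been no theory of recurrent minimizing orbits with nonzero energy. Its construction is the purpose of this paper.

\subsection{Strips, rotation vectors and a model}

A \textbf{strip} is a set $\Sigma=\{\varphi_0(x)\le u\le\varphi_1(x)\}\subset J^0$, where $\varphi_0\le\varphi_1$ are viscosity subsolutions of \eqref{hj}. Let $\cK$ be the set of points whose orbits are complete and lie over $\Sigma$. It is compact (Lemma \ref{apriori}); suppose it is not empty. An invariant probability measure $\mu$ on $\cK$ has a rotation vector $\rot\mu\in H_1(M,\R)$, defined by
\[
\langle[\eta],\rot\mu\rangle=\int\eta(\partial_pH)\,d\mu\qquad\text{for closed $1$-forms }\eta .
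\]
These vectors form a compact convex \textbf{rotation set} $B$. Its support function
\[
\sigma(c)=\max_{h\in B}\langle c,h\rangle,\qquad c\in H^1(M,\R),
\]
will replace Mather's $\alpha$-function. We call $\mu$ \textbf{$c$-maximizing} if $\langle c,\rot\mu\rangle=\sigma(c)$. The \textbf{Mather set} $\tM_c$ is the closure of the union of the supports of such measures.

\begin{definition}
The class $c$ is \textbf{regular} if $\sigma(c)\neq0$ and no $c$-maximizing measure is supported in $H^{-1}(0)$.
\end{definition}

We shall see that regularity is typical. It is automatic for $\sigma(c)\ne0$ under the following condition, which holds for all mechanical systems:
\begin{enumerate}
\item[(F)] $\partial_pH(x,u,0)=0$ for all $(x,u)$.
\end{enumerate}

\begin{example}\label{model}
Let $V\in C^\infty(M,\R)$ satisfy $|V|<1$, and put
\[
H(x,u,p)=\tfrac12\|p\|^2+V(x)+\sin u .
\]
On $H^{-1}(0)$ we have $\dot u=\|p\|^2$. Hence the only recurrent orbits in the Ma\~n\'e set of this system are equilibria. Corollary \ref{cor} shows how much they leave out.
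\end{example}

\subsection{Solution semigroups, gaps and fronts}

Let $T^-_t$ and $T^+_t$ be the backward and forward solution semigroups of
\begin{equation}\label{hje}\tag{HJe}
\partial_tU+H(x,U,\partial_xU)=0,
\end{equation}
recalled in Section 2.1. Their fixed points are the backward and forward \textbf{weak KAM solutions}. The \textbf{Ma\~n\'e slice} $\tN_w$ of such a solution $w$ is the set of points whose orbits are complete and lie over the graph of $w$. By \cite[Section 3]{JYZ}, this is the slice defined there.

\begin{definition}
We call $\psi\in C(M,\R)$ a \textbf{gap function} if the families $\{T^\pm_t\psi\}_{t\ge0}$ are bounded and the graph of $\psi$ meets the graph of no weak KAM solution.
\end{definition}

Let $\bar M$ be the abelian cover of $M$, and let $\ell:\bar M\to\R$ be a primitive of a closed form in the class $c$. Given two functions $u_-<v_+$, a \textbf{front of class $c$ and speed $s>0$} is a function
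\[
U(\bar x,t)=W\big(x,\,t-\ell(\bar x)/s\big)
\]
with the following two properties. First, $U$ is an entire solution of \eqref{hje} on $\bar M\times\R$, given by the Lax--Oleinik formula \eqref{LO}. Second, $W(x,r)$ is bounded, continuous and nonincreasing in $r$, satisfies $W(\cdot,r)\ge v_+$ for all sufficiently negative $r$, and tends uniformly to $u_-$ as $r\to+\infty$. On a torus this is a pulsating travelling wave.

\subsection{Statement of the main results}

The first theorem holds in any strip. We write $H_e=H-e$ for $e\in\R$.

\begin{TheoremX}\label{thmA}
Let $\Sigma$ be a strip.
\begin{itemize}
\item[\rm(A1)] For each regular class $c$ there is a nonempty compact invariant set
\[
\tN_c\subset\cK\cap\{\sigma(c)H>0\}
\]
whose invariant probability measures are exactly the $c$-maximizing ones. Its orbits are global action minimizers on the abelian cover.
\item[\rm(A2)] For regular $c$, the projection $\pi$ is injective on $\tM_c\subset\tN_c$, with Lipschitz inverse.
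\item[\rm(A3)] Under {\rm(F)}, every $c$ with $\sigma(c)\ne0$ is regular. In general, let $\Sigma_e$ be strips for $H_e$ that decrease as $e$ increases in an interval, for instance $\Sigma_e=\Sigma$ for $e\ge0$. Then for almost every $e$, almost every $c$ with $\sigma_e(c)\neq0$ is regular for $H_e$.
\end{itemize}
\end{TheoremX}

The second theorem shows that the hypothesis of \cite[Theorem B]{JYZ} is one half of a dichotomy, and that the new sets appear in the other half.

\begin{TheoremX}\label{thmB}
Let $\psi$ be a gap function. Then the uniform limits
\[
u_-=\lim_{t\to+\infty}T^-_t\psi,\qquad v_+=\lim_{t\to+\infty}T^+_t\psi
\]
exist and are weak KAM solutions, and one of the following holds.
\begin{itemize}
\item The gap is \textbf{irreversible}: $v_+<\psi<u_-$, and there is no recurrent point over $\{v_+<u<u_-\}$.
\item The gap is \textbf{reversible}: $u_-<\psi<v_+$.
\end{itemize}
In the reversible case, let $\Sigma=\{u_-\le u\le v_+\}$. Then:
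\begin{itemize}
\item[\rm(B1)] The rotation set $B$ has nonempty interior in $H_1(M,\R)$.
\item[\rm(B2)] For each regular $c$ there are $Z_1,Z_2\in\cK$ whose limit sets satisfy
\[
\alpha(Z_1)\subset\tN_{v_+},\quad\omega(Z_1)\subset\tN_c,\qquad
\alpha(Z_2)\subset\tN_c,\quad\omega(Z_2)\subset\tN_{u_-}.
\]
\item[\rm(B3)] For each regular $c$ with $\sigma(c)>0$, a front of class $c$ and speed $s$ exists if and only if $s=\sigma(c)$.
\end{itemize}
\end{TheoremX}

A reversible gap persists for $H_e$ when $e$ lies in some interval $[0,e_0)$, and the corresponding strips decrease with $e$ (Lemma \ref{persist}). So (A3) applies to them. Statement (B3) is a weak KAM theorem in the class $c$, with $\sigma(c)$ as the critical value.

\begin{TheoremX}\label{thmC}
Let $\Sigma$ be the strip of a reversible gap.
\begin{itemize}
\item[\rm(C1)] There is a semigroup $S\subset\pi_1(M)$, generating $\pi_1(M)$ as a group, such that the free homotopy class of each $g\in S\setminus\{1\}$ contains a closed orbit in $\cK\cap\{H\ge0\}$. If $b_1(M)\ge2$, infinitely many of these orbits are geometrically distinct.
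\item[\rm(C2)] If $\pi_1(M)$ is not amenable, then $\cK\cap\{H\ge0\}$ carries an invariant probability measure of positive entropy.
\item[\rm(C3)] Both statements hold with $\{H>0\}$ in place of $\{H\ge0\}$ if {\rm(F)} holds. In general they hold with $\{H_e>0\}$ for the flow of $H_e$, for almost every $e\in(0,e_0)$.
\end{itemize}
\end{TheoremX}

\begin{corollary}\label{cor}
In Example \ref{model}, $\psi=\pi/2$ is a gap function and the gap is reversible. Every $c\neq0$ is regular, with $\sigma(c)>0$. Every nontrivial free homotopy class contains a closed orbit of positive energy. The topological entropy on $\cK$ is at least $\sqrt{2(1+\min V)}$ times the volume entropy of $M$.
\end{corollary}

\begin{remark}
These results rely on the fundamental group. For simply connected $M$, only the dichotomy in Theorem \ref{thmB} has content.
\end{remark}

\subsection{Method and outline of the paper}

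We minimize time, rather than action, among curves satisfying $\dot u\ge L(x,u,\dot x)$. A strict inequality can be traded for speed at the rate $1/H$. The difficulty is that such curves cannot move in all directions, and that the rate degenerates on $H^{-1}(0)$.

Several ideas are borrowed. The potential and the graph theorem follow Ma\~n\'e \cite{Ma} and Fathi \cite{F}. Minimal measures for length or time go back to Bangert \cite{Ba}; see Suhr \cite{Su} for Lorentzian manifolds and Cannarsa--Mendico \cite{CM} for nonholonomic control systems. The interior of a reversible gap is a control set in the sense of \cite{CK}. The almost-everywhere statements use Struwe's monotonicity argument \cite{St}, and the entropy bound is modelled on Manning's \cite{Man}.

Section 2 develops the calculus of these curves. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 gives a criterion for reversible gaps and treats the model.

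\section{Admissible curves}

\subsection{The variational principle}

Let $L(x,u,\dot x)$ be the Legendre dual of $H$. It is smooth, convex and superlinear in $\dot x$, and $|\partial_uL|\le\lambda$. For a Lipschitz path $\gamma:[0,T]\to M$, we denote by $u_\gamma$ the solution of $\dot u=L(\gamma,u,\dot\gamma)$ with a prescribed initial value. For $q=(x,u)$ and $t>0$, put
\[
h_q(y,t)=\inf\{u_\gamma(t):\gamma(0)=x,\ \gamma(t)=y,\ u_\gamma(0)=u\}.
\]
The following facts are taken from \cite{WWY1,WWY2,WWY3,CCJWY}; see also \cite[Sections 2.1, 3.1 and 7.1]{JYZ}.

\begin{proposition}\label{known}
\begin{enumerate}[\rm(1)]
\item The infimum is attained. For each minimizer, $(\gamma,u_\gamma,\partial_{\dot x}L)$ is an orbit of \eqref{ch}.
\item The function $h_{x,u}(y,t)$ is locally Lipschitz in all variables, strictly increasing in $u$, and a viscosity solution of \eqref{hje} in $(y,t)$. The forward action function is determined by
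\[
u=h^{x',u'}(x,t)\iff u'=h_{x,u}(x',t).
\]
\item The formulas
\[
T^-_t\varphi(y)=\min_xh_{x,\varphi(x)}(y,t),\qquad T^+_t\varphi(x)=\max_yh^{y,\varphi(y)}(x,t)
\]
define continuous order preserving semigroups on $C(M,\R)$, and $T^-_sh_q(\cdot,t)=h_q(\cdot,t+s)$.
\item A subsolution $w$ of \eqref{hj} satisfies $T^+_tw\le w\le T^-_tw$. Weak KAM solutions of both kinds are subsolutions, and their Ma\~n\'e slices are not empty.
\end{enumerate}
\end{proposition}

An orbit is a \textbf{global action minimizer on the abelian cover} if, for all $s<t$, the value $u(t)$ is the least terminal value of $u_\gamma$, started from $u(s)$, among paths homologous to $x|_{[s,t]}$ with the same endpoints and duration.

\begin{definition}
A Lipschitz curve $\zeta=(\gamma,u):[0,T]\to J^0$, with $T>0$, is \textbf{admissible} if $\dot u\ge L(\gamma,u,\dot\gamma)$ almost everywhere. It is \textbf{strict} if, in addition, the inequality is strict on a set of positive measure. We write $q\xrightarrow{T}q'$ if there is a strict curve of duration $T$ from $q$ to $q'$.
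\end{definition}

Projections of orbits are admissible. Admissible curves can be concatenated, and the result is strict if one of the pieces is. Length, homotopy class and integrals of forms always refer to $\gamma$.

We shall also use \textbf{time reversal}. The map $(x,u,p)(t)\mapsto(x,-u,-p)(-t)$ sends the orbits of $H$ to those of $H(x,-u,-p)$. It preserves energy, admissibility and strictness. It exchanges $T^-_t$ with $T^+_t$ and changes the sign of rotation vectors.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(1)]
\item A path $\gamma$ lifts to an admissible (resp.\ strict) curve from $(x,u)$ to $(x',u')$ if and only if $u_\gamma(T)\le u'$ (resp.\ $<u'$), where $u_\gamma(0)=u$. In particular,
\[
q\xrightarrow{T}q'\iff h_q(x',T)<u'\iff u<h^{q'}(x,T).
\]
\item A strict curve can be perturbed to a strict curve with any nearby endpoints and duration. The projection to $M$ changes little in $C^0$.
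\item Let $w$ be a subsolution. An admissible curve starting on or above the graph of $w$ ends on or above it. It ends strictly above if it starts strictly above, or if it is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
For an admissible curve, $y=u-u_\gamma$ solves $\dot y=by+k$, where $|b|\le\lambda$ and $k=\dot u-L\ge0$. Hence $y(T)\ge0$, with equality only if $k=0$ almost everywhere. Conversely, solving $\dot u=L+k$ with a suitable constant $k\ge0$ reaches any value $u'\ge u_\gamma(T)$. This proves (1).

The value $u_\gamma(T)$ is continuous under changes of the initial value, linear rescalings of time, and $W^{1,\infty}$-small changes of $\gamma$. This gives (2). Finally, (3) follows from (1), the strict monotonicity of $h$, and $T^-_tw\ge w$.
\end{proof}

\subsection{Trading action for time}

\begin{lemma}\label{speed}
Consider orbit segments in a fixed compact subset of $J^1$.
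\begin{enumerate}[\rm(1)]
\item Suppose $H\ne0$ on the segment. If $\delta$ is small and $\delta H<0$, then running through its projection $1+\delta$ times as fast gives a strict curve.
\item There is $C$ with the following property. Let $|\delta|\le1/2$, and multiply the speed by $1+\delta$ at the times when $|H|<|\delta|$. Then the resulting curve is admissible for $H+C\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an orbit, $\dot u=L$ and $p\cdot\dot x-L=H$. By Taylor's formula,
\[
L(x,u,(1+\delta)\dot x)-(1+\delta)\dot u=\delta H+O(\delta^2).
\]
Both claims follow, since the Lagrangian of $H+C\delta^2$ is $L-C\delta^2$.
\end{proof}

Together with Lemma \ref{basic}(3), this shows that an orbit over the graph of a subsolution has zero energy. It also shows that a point of $\cK$ with $H\neq0$ lies over the interior of $\Sigma$.

Where $H(z)\ne0$, we define a covector on $J^0$ at $\pi z$ by
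\[
\Theta_z=\frac{p\,dx-du}{H(z)} .
\]
Differences of nearby points of $J^0$ are taken in the charts of a fixed finite atlas of $M$.

\begin{lemma}\label{endpoint}
Given a compact set $\cC\subset J^1$ and $\delta>0$, there are $r,K>0$ with the following property. Let $z:[-1,0]\to\cC$ be an orbit with $|H(z(0))|\ge\delta$. Put $q=\pi z(0)$ and let $|q'-q|<r$. Then there is an admissible curve from $\pi z(-1)$ to $q'$ whose duration $T$ satisfies
\[
\big|T-1-\Theta_{z(0)}(q'-q)\big|\le K|q'-q|^2 .
\]
It is homotopic to the orbit followed by the short geodesic from $x(0)$ to $x'$.

The analogous statement holds for orbits $z:[0,1]\to\cC$ and curves from $q'$ to $\pi z(1)$, with $-\Theta_{z(0)}$ in place of $\Theta_{z(0)}$.
\end{lemma}

\begin{proof}
Let $\xi(s)$ be the parallel field along $s\mapsto x(s-1)$ with $\xi(1)=\exp_{x(0)}^{-1}x'$. Rescale the path $s\mapsto\exp_{x(s-1)}(s\,\xi(s))$, $s\in[0,1]$, to duration $T$. Let $Y(x',T)$ be the terminal value of $u_\gamma$ along it, started from $u(-1)$. This value is smooth in $(z(0),x',T)$.

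Along an orbit, $\dot p=\partial_xL+\partial_uL\,p$. So for any variation the quantity $y=\delta u-p\cdot\delta x$ solves $\dot y=\partial_uL\,y$. As the initial point is fixed, $y\equiv0$. Allowing for the change of the final time, we obtain at $(x(0),1)$
\[
dY=p\,dx'-(p\cdot\dot x-L)\,dT=p\,dx'-H\,dT .
\]
Now solve $Y(x',T)=u'$ for $T$ by the implicit function theorem. The constants are uniform by compactness. The last assertion follows by time reversal.
\end{proof}

\subsection{Curves in a strip}

Fix a strip $\Sigma$.

\begin{lemma}\label{apriori}
\begin{enumerate}[\rm(1)]
\item An admissible curve with both endpoints in $\Sigma$ stays in $\Sigma$.
\item The length of an admissible curve in $\Sigma$ is at most $C(1+T)$, and tends to $0$ uniformly as the duration $T$ tends to $0$.
\item There is a compact set $\cC\subset\pi^{-1}\Sigma$ containing all orbit segments over $\Sigma$ of duration at least $1$. In particular, $\cK$ is compact.
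\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{basic}(3). Let $R$ be the oscillation of $u$ on $\Sigma$. By superlinearity, for each $k>0$,
\[
k\cdot\mathrm{length}-C(k)T\le\int_0^TL\,dt\le R ,
\]
which gives (2).

In each unit time interval of an orbit over $\Sigma$, there is a time at which $L=\dot u\le R$. At that time $\dot x$, $p$ and $H$ are bounded. By \eqref{energy} and (H3), $H$ is bounded on the whole interval, and by (H2) so is $p$.
\end{proof}

\begin{lemma}\label{min}
Let $\zeta$ be an admissible curve in $\Sigma$.
\begin{enumerate}[\rm(1)]
\item There is an orbit segment over $\Sigma$ with the same duration, the same initial point in $J^0$ and the same homotopy class relative to the endpoints in $M$, whose final value of $u$ is not larger.
\item Suppose $\zeta$ is closed and not contractible. Among the closed admissible curves in $\Sigma$ in its based homotopy class, there is one of least duration. The same holds in its free homotopy class. Each such curve is the projection of an orbit segment with $H\ge0$, which is a closed orbit in the free case.
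\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\theta_0$ so that admissible curves in $\Sigma$ of duration at most $\theta_0$ are shorter than half the injectivity radius. A \emph{chain} consists of a number $\theta\in(0,\theta_0]$ and points $q_0,\dots,q_m\in\Sigma$ with $h_{q_i}(x_{i+1},\theta)\le u_{i+1}$.

An admissible curve of duration $m\theta$ gives a chain, and each chain comes from such a curve. The homotopy class of the curve is that of the broken geodesic through the $x_i$, so it is locally constant. For fixed $m$ and $\theta$ bounded away from $0$, the chains form a compact set. In (2), the durations are bounded away from $0$ because short loops are contractible. Hence we can minimize the final value of $u$ in (1) and the duration in (2).

A minimizer is not homotopic to a strict curve with the same endpoints and duration. Otherwise Lemma \ref{basic} would let us lower the endpoint in (1), or shorten the duration in (2). Therefore $u(t)=h_{(x(s),u(s))}(x(t),t-s)$ on every subarc of duration at most $\theta_0$. In the free case this includes subarcs through the base point. By Proposition \ref{known}(1), the minimizer is the projection of an orbit. If $H<0$ in (2), Lemma \ref{speed}(1) would give a faster curve.
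\end{proof}

Consider orbit segments over $\Sigma$ whose durations tend to infinity. By Lemma \ref{apriori}(3), their time averages have weak limit points, and these are invariant probability measures on $\cK$. Combining this with Lemma \ref{min}(1), we get the following.

\begin{lemma}\label{rotation}
If $\zeta_n$ are admissible curves in $\Sigma$ with durations $T_n\to\infty$, then $\cK\ne\emptyset$ and
\[
\limsup_{n\to\infty}\frac1{T_n}\int_{\zeta_n}\eta\le\sigma([\eta])
\]
for every closed form $\eta$. In particular, by iteration, $[\zeta]/T\in B$ for every closed admissible curve $\zeta$ in $\Sigma$ of duration $T$.
\end{lemma}

\section{Proof of Theorem \ref{thmA}}

Until Section 3.4 we fix a regular class $c=[\eta]$ and write $\sigma=\sigma(c)$. The \textbf{lag} of a curve $\zeta$ of duration $T$ is
\[
A(\zeta)=\sigma T-\int_\zeta\eta .
\]
For an orbit $z$, we write $A_z[s,t]$ for the lag of its restriction to $[s,t]$. By Lemma \ref{rotation}, closed admissible curves in $\Sigma$ have nonnegative lag. The mean lag $\sigma-\langle c,\rot\mu\rangle$ of an invariant measure is also nonnegative. It vanishes exactly for the maximizing measures, and by regularity it is positive for measures on $H^{-1}(0)$.

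\subsection{A lower bound for the lag}

\begin{lemma}\label{slow}
Let $F_1\supset F_2\supset\cdots$ be closed subsets of $\cC$ such that every complete orbit in $\bigcap_nF_n$ has zero energy. Then there are $n$, $\kappa>0$ and $C$ such that $A\ge\kappa T-C$ for all orbit segments in $F_n$ of duration $T$.
\end{lemma}

\begin{proof}
For some $n$, all segments of duration $n$ in $F_n$ have lag at least $1$. Otherwise a limit of time averages would be an invariant measure on $H^{-1}(0)$ with mean lag at most $0$. Now cut any segment into pieces of duration $n$ and a remainder, whose lag is bounded by Lemma \ref{apriori}(2).
\end{proof}

\begin{proposition}\label{bounded}
The number $C_0=-\inf A(\zeta)$, where $\zeta$ ranges over the admissible curves in $\Sigma$, is finite.
\end{proposition}

\begin{proof}
By Lemmas \ref{apriori}(2) and \ref{min}(1), it suffices to consider orbits $z:[0,T]\to\cC$. By Lemma \ref{slow}, there is $\delta>0$ such that the lag is bounded below on segments in $\{|H|\le e^\lambda\delta\}$. Take $r$ from Lemma \ref{endpoint}, and partition $\Sigma$ into $N$ sets of diameter less than $r$. Call an integer $j\in[0,T]$ \emph{marked} if $|H(z(j))|\ge\delta$.

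Suppose that $i<j$ are marked and that $\pi z(i)$ and $\pi z(j)$ lie in the same set. Follow the orbit from time $i$ to time $j-1$, and return to $\pi z(i)$ by Lemma \ref{endpoint}. This closed curve has nonnegative lag. Hence $A_z[i,j]$ is bounded below by a constant.

Let $i_1$ be the first marked integer, and $j_1$ the last marked integer whose point lies in the same set. Let $i_2$ be the next marked integer after $j_1$, and continue. The process stops after at most $N$ steps. The at most $N+1$ remaining intervals have no marked integer in their interiors. By \eqref{energy}, each of them either has length at most $1$ or satisfies $|H|\le e^\lambda\delta$ throughout. So $[0,T]$ is a union of at most $2N+1$ intervals, and the lag on each is bounded below.
\end{proof}

\subsection{Proof of \textbf{(A1)}}

For $q,q'\in\Sigma$, with the convention $\inf\emptyset=+\infty$, put
\[
d(q,q')=\inf\{A(\zeta):\zeta\text{ is a strict curve from $q$ to $q'$}\},\qquad
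\tau(q)=\inf_{q_0\in\Sigma}d(q_0,q).
\]
Both functions are at least $-C_0$, and both are upper semicontinuous by Lemma \ref{basic}(2). If $\zeta$ is an admissible curve in $\Sigma$ from $q$ to $q'$, then concatenation gives
\begin{equation}\label{triangle}
d(q,q'')\le A(\zeta)+d(q',q''),\qquad \tau(q')\le\tau(q)+A(\zeta).
\end{equation}
In particular, $\tau(q')\le\tau(q)+d(q,q')$.

\begin{definition}
An orbit $z$ over $\Sigma$ is \textbf{$c$-minimal} if $A_z[s,t]\le d(\pi z(s),\pi z(t))$ for all $s<t$. The set $\tN_c$ consists of the points of $\cK$ whose orbits are $c$-minimal and satisfy $|A_z[s,t]|\le C_0$ for all $s<t$.
\end{definition}

As $d$ is upper semicontinuous, limits of $c$-minimal orbits are $c$-minimal. So $\tN_c$ is compact and invariant. The lag is bounded on it, so all its invariant measures are maximizing. By regularity, the compact invariant set $\tN_c\cap H^{-1}(0)$ carries no invariant measure. It is therefore empty.

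If $\sigma H<0$ on an orbit, Lemma \ref{speed}(1) gives a strict curve with the same endpoints and smaller lag. Hence $\sigma H>0$ on $\tN_c$.

Suppose that an orbit segment is not action minimizing on the abelian cover. Then there is a strict curve with the same endpoints, duration and lag. Since $\sigma\neq0$, a small change of its duration lowers the lag. Thus $c$-minimal orbits are action minimizers on the abelian cover.

\begin{lemma}\label{limit}
If a forward (resp.\ backward) half-orbit over $\Sigma$ is $c$-minimal and its lag is bounded, then its $\omega$-limit (resp.\ $\alpha$-limit) set lies in $\tN_c$.
\end{lemma}

\begin{proof}
In the forward case, $f(t)=A_z[0,t]$ is bounded and satisfies $f(t)\ge f(s)-C_0$ for $t>s$. Hence $\limsup f-\liminf f\le C_0$, and every limit orbit satisfies $|A|\le C_0$. The backward case is the same.
\end{proof}

Now let $\mu$ be a maximizing measure. Then $\mu(H=0)=0$, for otherwise its normalized restriction to $H^{-1}(0)$ would be maximizing. By Lemma \ref{speed}(1), $\tau\circ\pi$ is bounded on $\cK\cap\{H\ne0\}$. By \eqref{triangle}, the function
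\[
z\longmapsto A_z[0,1]+\tau(\pi z)-\tau(\pi\Phi^1_Hz)
\]
is nonnegative, and its $\mu$-integral is zero. So it vanishes almost everywhere. By \eqref{triangle} again, almost every orbit is \textbf{calibrated}, that is,
\[
A_z[s,t]=\tau(\pi z(t))-\tau(\pi z(s))\qquad\text{for all }s<t .
\]
Such an orbit is $c$-minimal and has bounded lag. Almost every point belongs to its own $\omega$-limit set, hence to $\tN_c$ by Lemma \ref{limit}. Therefore $\emptyset\ne\tM_c\subset\tN_c$, and (A1) is proved. \qed

\subsection{Proof of \textbf{(A2)}}

Let $G$ be the set of points of $\tN_c$ with calibrated orbits. We have just seen that $\tM_c\subset\overline G$. On $\tN_c$ the function $|H|$ is bounded away from zero, and $\pi\tN_c$ is a compact subset of the interior of $\Sigma$.

For $z\in G$ put $q=\pi z$ and $P_z=\sigma\Theta_z-\eta$. We apply \eqref{triangle} to the two curves of Lemma \ref{endpoint}, and use that $z$ is calibrated. For $q'$ near $q$ this gives
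\begin{align*}
\tau(q')&\le\tau(\pi z(-1))+A_z[-1,0]+P_z(q'-q)+K|q'-q|^2\\
&=\tau(q)+P_z(q'-q)+K|q'-q|^2,\\
\tau(q')&\ge\tau(\pi z(1))-A_z[0,1]+P_z(q'-q)-K|q'-q|^2\\
&=\tau(q)+P_z(q'-q)-K|q'-q|^2 .
\end{align*}
The constant $K$ and the size of the neighbourhood do not depend on $z$. In particular, $P_z=d_q\tau$ depends only on $q$.

Let $z_1,z_2\in G$ have projections $q_1,q_2$ at a small distance $s>0$. Use the estimate at $q_1$ for the points $q_2$ and $q'$, and the estimate at $q_2$ for $q'$, where $|q'-q_2|=s$. We get
\[
|(P_{z_1}-P_{z_2})(q'-q_2)|\le6Ks^2,\qquad\text{hence}\qquad|P_{z_1}-P_{z_2}|\le6Ks .
\]
The $du$-component of $P_z$ is $-\sigma/H(z)$, and its $dx$-component is $\sigma p/H(z)-\eta$. Hence $H(z)$, and then $p$, are Lipschitz functions of $\pi z$ on $G$. The estimate passes to $\overline G$. \qed

\subsection{Proof of \textbf{(A3)}}

Under (F), on $H^{-1}(0)$ we have $\dot u=p\cdot\partial_pH\ge0$, with equality only for $p=0$. So every invariant measure on $\cK\cap H^{-1}(0)$ is supported on equilibria and has rotation vector $0$. This proves the first assertion.

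For the second, let $e'<e$. An orbit of $H_e$ over $\Sigma_e$ projects to a curve in $\Sigma_{e'}$ that is admissible for $H_{e'}$. By Lemma \ref{rotation}, the values of $e$ with $\cK_e\ne\emptyset$ form an interval, and $\sigma_e(c)$ is nonincreasing on it. Being continuous in $c$, it is a Borel function of $(e,c)$.

Suppose that $e$ is interior to this interval, that $\sigma_e(c)\ne0$, and that $c$ is not regular for $H_e$. By the ergodic theorem, some orbit in $\cK_e\cap H_e^{-1}(0)$ satisfies $\frac1T\int\eta\to\sigma_e(c)$. Apply Lemma \ref{speed}(2) to it, with $\delta$ of the same sign as $\sigma_e(c)$. Then Lemma \ref{rotation} gives, for all small $\delta$,
\[
\sigma_{e-C\delta^2}(c)\ge\sigma_e(c)+|\delta\,\sigma_e(c)| .
\]
Thus $(e,c)$ belongs to the Borel set where $n(\sigma_{e-1/n}(c)-\sigma_e(c))\to+\infty$. A monotone function is differentiable almost everywhere, so each section $\{c=\text{const}\}$ of this set is null. Fubini's theorem completes the proof. \qed

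\section{Proof of Theorem \ref{thmB}}

\subsection{The dichotomy}

We write $\hat x=(x,\psi(x))$, and first recall an argument from \cite{WWY2}. Suppose that $\{T^-_t\varphi\}_{t\ge0}$ is bounded. By Proposition \ref{known}(2) and (3), it is equi-Lipschitz for $t\ge1$. The functions $w_s=\inf_{t\ge s}T^-_t\varphi$ satisfy $T^-_rw_s=w_{s+r}$, and they converge uniformly as $s\to\infty$. So $\liminf_{t\to\infty}T^-_t\varphi$ is a backward weak KAM solution. The same holds for $T^+_t$, with $\limsup$.

Let $w=\liminf T^-_t\psi$. As $M$ is connected and $\psi$ is a gap function, either $w>\psi$ or $w<\psi$.

\medskip
\textit{Case $w>\psi$.} Then $T^-_t\psi\le w$, so $T^-_t\psi$ converges to $u_-=w$. For large $t$ we have $T^-_t\psi>\psi$, which by Proposition \ref{known}(2) is equivalent to $T^+_t\psi<\psi$. So the solution $v_+=\limsup T^+_t\psi$ lies below $\psi$, and strictly so. It follows that $T^+_t\psi\ge v_+$, and hence $T^+_t\psi\to v_+$.

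The absence of recurrence is as in \cite[Section 4.1]{JYZ}. If $q=(x,u)$ and $u>v_+(x)$, then $u>T^+_s\psi(x)$ for some $s$, that is, $h_q(\cdot,s)>\psi$. Along any orbit starting over $q$ we get $u(t)\ge T^-_{t-s}\psi(x(t))$ for $t>s$. So its $\omega$-limit set lies over $\{u\ge u_-\}$.

\medskip
\textit{Case $w<\psi$.} Every $\hat y$ is the end of a strict curve from some $\hat x$. By Lemma \ref{basic}(2) and compactness, finitely many starting points $\hat x$ suffice. Going backwards inside this finite set, we find a point $q=\hat x_0$ on a closed strict curve.

The set $\{T:q\xrightarrow{T}q\}$ is open, nonempty and closed under addition. So it contains a half-line. For large $t$ this gives
\[
T^-_t\psi\le h_q(\cdot,t)\le h_q(\cdot,1).
\]
Hence $\liminf_th_q(\cdot,t)$ is a weak KAM solution. It is at most $\psi$ at $x_0$, so it is less than $\psi$ everywhere. Thus there is a strict curve from $q$ to each $\hat y$. By the same argument for $h^q$, there is a strict curve from each $\hat y$ to $q$.

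By compactness, the durations of these curves can be taken from a finite set. Inserting loops at $q$, we find $T_0$ such that
\begin{equation}\label{R}
\hat x\xrightarrow{t}\hat y\qquad\text{for all }x,y\in M\text{ and }t\ge T_0 .
\end{equation}
In particular, $T^-_t\psi<\psi<T^+_t\psi$ for $t\ge T_0$. Then $T^-_{s+t}\psi\le T^-_s\psi$ for all $s\ge0$ and $t\ge T_0$. So $T^-_t\psi$ converges to $u_-=\inf_sT^-_s\psi<\psi$. Likewise, $T^+_t\psi$ converges to a solution $v_+>\psi$. This proves the dichotomy. \qed

\medskip
For the rest of this section the gap is reversible and $\Sigma=\{u_-\le u\le v_+\}$. Given $\eps>0$, choose $s$ such that $T^-_s\psi$ and $T^+_s\psi$ are at distance less than $\eps$ from their limits. If $u\le v_+(x)-\eps$, then $q\xrightarrow{s}\hat y$ for some $y$. If $u'\ge u_-(x')+\eps$, then $\hat y'\xrightarrow{s}q'$ for some $y'$. With \eqref{R}, we obtain
\begin{equation}\label{control}
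q\xrightarrow{T_0+2s}q'\qquad\text{whenever }u\le v_+(x)-\eps\text{ and }u'\ge u_-(x')+\eps .
\end{equation}

\begin{lemma}\label{persist}
\begin{enumerate}[\rm(1)]
\item Let $\psi\in C(M,\R)$. Suppose that $\hat x\xrightarrow{T_0}\hat y$ for some $T_0$ and all $x,y$, that $\{T^-_t\psi\}$ is bounded below, and that $\{T^+_t\psi\}$ is bounded above. Then $\psi$ is a gap function and the gap is reversible.
\item If $\psi$ defines a reversible gap for $H$, it does so for $H_e$ for all $e$ in some interval $[0,e_0)$. The corresponding strips decrease with $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequalities $T^-_{T_0}\psi<\psi<T^+_{T_0}\psi$ give the two missing bounds and exclude the irreversible case. Every $\hat x$ lies on a closed strict curve. By Lemma \ref{basic}(3), the graph of a subsolution cannot pass through it.

(2) The Lagrangian of $H_e$ is $L+e$. So $h_q(y,T_0)$ is continuous in $e$, uniformly in $(q,y)$, and \eqref{R} for $t=T_0$ survives for small $e$. Moreover, $T^-_t\psi$ increases with $e$, and $T^+_t\psi$ decreases with $e$. Now apply (1).
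\end{proof}

\subsection{Proof of \textbf{(B1)}}

Fix $x_0\in M$. Let $S\subset\pi_1(M,x_0)$ be the semigroup of classes of closed strict curves based at $\hat x_0$.

\begin{lemma}\label{generate}
The semigroup $S$ generates $\pi_1(M,x_0)$ as a group.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgroup generated by $S$. View the universal cover $\widetilde M$ as the set of homotopy classes of paths from $x_0$. By \eqref{R}, for each $y$ there are strict curves $a$ from $\hat x_0$ to $\hat y$ and $b$ from $\hat y$ to $\hat x_0$.

If $a'$ is another choice for $a$, then $[a'a^{-1}]=[a'b][ab]^{-1}\in\Gamma$. So $y\mapsto\Gamma[a]$ is a well defined section of the connected covering $\Gamma\backslash\widetilde M\to M$. It is continuous by Lemma \ref{basic}(2). Hence the covering is trivial.
\end{proof}

Choose closed strict curves $\zeta_i$ whose classes form a basis of $H_1(M,\R)$, and let $T_i$ be their durations. By Lemmas \ref{basic}(2) and \ref{rotation}, $B$ contains $[\zeta_i]/T$ for all $T$ near $T_i$. The affine hull of $B$ therefore contains every line $\R[\zeta_i]$. So the convex set $B$ has nonempty interior. \qed

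\subsection{Proof of \textbf{(B2)}}

By time reversal, it suffices to construct $Z_2$. We use the notation of Section 3. By \eqref{control} and Lemma \ref{apriori}(2), for each $\eps>0$ there is $D_\eps$ such that, for $q,q'\in\Sigma$,
\begin{equation}\label{dbound}
d(q,q')\le D_\eps\qquad\text{if }u\le v_+(x)-\eps\text{ and }u'\ge u_-(x')+\eps .
\end{equation}
Fix $\eps$ with $2\eps<\min(v_+-u_-)$, and so small that the following two properties hold. The set $Q=\{u_-+\eps\le u\le v_+-\eps\}$ contains $\pi\tN_c$. Orbit segments in $\cC$ over $\Sigma^-=\{u_-\le u\le u_-+\eps\}$ satisfy
\begin{equation}\label{layer}
A\ge\kappa T-C
\end{equation}
with $\kappa>0$. The latter is possible by Lemma \ref{slow}. Fix an orbit $z_*$ in $\tN_c$.

\medskip
\textit{Step 1: long, almost minimal orbits.} For $n>1/\eps$, let $q_n=(x_0,u_-(x_0)+1/n)$ and
\[
f(t)=d(\pi z_*(-t),q_n)-A_{z_*}[-t,0],\qquad t>0 .
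\]
This function is finite, at least $-2C_0$, and nonincreasing by \eqref{triangle}. Choose $t_0$ with $f(t_0)<\inf f+1/n$. Choose a strict curve from $\pi z_*(-t_0)$ to $q_n$ whose lag is less than $d(\pi z_*(-t_0),q_n)+1/n$. For $t>t_0$, precede it by $\pi z_*|_{[-t,-t_0]}$. The resulting curve has lag less than $d(\pi z_*(-t),q_n)+2/n$.

By Lemma \ref{min}(1), we replace it by an orbit segment $z_n$ with the same lag and duration, starting over $\pi z_*(-t)$ and ending on or below $q_n$. If a subarc of $z_n$ is replaced by a strict curve, the resulting path lifts to a strict curve from $\pi z_*(-t)$ to $q_n$. Hence every subarc satisfies
\begin{equation}\label{almost}
A_{z_n}[s,s']\le d(\pi z_n(s),\pi z_n(s'))+2/n .
\end{equation}

\textit{Step 2: choice of the origin of time.} Parametrize $z_n$ by $[a_n,b_n]$, so that $0$ is its last time over $Q$. On $[0,b_n]$ it lies over $\Sigma^-$. Its total lag is at most $D_{1/n}+2$. By \eqref{layer} and Proposition \ref{bounded}, $b_n$ is therefore bounded independently of $t$. So we can choose $t$ with $a_n\le-n$.

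Also $b_n\to\infty$. Otherwise a limit orbit would go from $Q$ to the graph of $u_-$ in finite time, contrary to Lemma \ref{basic}(3). Finally, \eqref{dbound} and \eqref{almost} give $A_{z_n}[a_n,0]\le D_\eps+2$. Thus
\[
A_{z_n}[s,0]\le D_\eps+2+C_0\qquad\text{for }a_n\le s<0 .
\]

\textit{Step 3: the limit.} A subsequence of $z_n$ converges to a complete orbit $z$ over $\Sigma$. It is $c$-minimal, by \eqref{almost} and the upper semicontinuity of $d$. Its lag is bounded on $(-\infty,0]$, so its $\alpha$-limit set lies in $\tN_c$ by Lemma \ref{limit}.

For $t\ge0$ the orbit lies over $\Sigma^-$. By \eqref{layer},
\[
d(\pi z(0),\pi z(t))\ge A_z[0,t]\longrightarrow+\infty .
\]
Since $\pi z(0)\in Q$, \eqref{dbound} forces $u(t)-u_-(x(t))\to0$. So the $\omega$-limit set lies in $\tN_{u_-}$, and we take $Z_2=z(0)$. \qed

\subsection{Proof of \textbf{(B3)}}

Rescale $c$ so that $\sigma(c)=1$, and let $d\ell$ be the lift of $\eta$. The Lax--Oleinik formula on $\bar M$ requires that, for all $t_0<t$,
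\begin{equation}\label{LO}
U(\bar x,t)=\inf\big\{u_\gamma(t):\ \gamma:[t_0,t]\to\bar M,\ \gamma(t)=\bar x,\ u_\gamma(t_0)=U(\gamma(t_0),t_0)\big\}.
\end{equation}

\begin{lemma}\label{visc}
A bounded function satisfying \eqref{LO} is a locally Lipschitz viscosity solution of \eqref{hje}.
\end{lemma}

\begin{proof}
Let $|U|\le K$, and let $3r$ be less than the injectivity radius of $M$. Consider paths of duration at most $1$ for which $u_\gamma$ starts in $[-K,K]$ and ends below $K+1$. Since $\dot u_\gamma\ge-C-\lambda|u_\gamma|$, the function $u_\gamma$ is uniformly bounded. As in Lemma \ref{apriori}(2), there is $\theta>0$ such that these paths are shorter than $r$ when their duration is at most $\theta$.

Hence, for $\bar x$ in a ball $B(\bar x_0,r)$ and $0<t-t_0\le\theta$,
\[
U(\bar x,t)=\inf_{\bar y\in B(\bar x_0,2r)}h_{y,U(\bar y,t_0)}(x,t-t_0).
\]
This is an infimum of locally equi-Lipschitz viscosity solutions. Since $H$ is convex in $p$, it is again a viscosity solution.
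\end{proof}

\textit{Existence.} The functions $T^-_tv_+$ increase with $t$ and agree with $v_+$ at the base points of $\tN_{v_+}$. So for $t\ge1$ they are bounded above by $h_q(\cdot,1)$, where $q\in\pi\tN_{v_+}$. They converge to a backward weak KAM solution $\bar v\ge v_+$.

Fix an orbit $z_*$ in $\tN_c$. A \emph{tail} is an admissible curve $\zeta:(-\infty,0]\to J^0$, together with a number $k$, such that $\zeta(t)=\pi z_*(t+k)$ for all sufficiently negative $t$. For such $t$, its \emph{phase}
\[
A(\zeta|_{[t,0]})-A_{z_*}[t+k,0]
\]
does not depend on $t$. Let $W_0(x,r)\in\R\cup\{+\infty\}$ be the infimum of $u(0)$ over the tails ending over $x$ with phase at most $r$. Put
\[
W(x,r)=\min\{W_0(x,r),\bar v(x)\}.
\]

Appending an admissible arc to a tail increases the phase by the lag of the arc. Removing a final arc decreases the phase by its lag. That lag is also the increment of $t-\ell$ along a lift of the arc. Hence $W_0(x,t-\ell(\bar x))$ satisfies \eqref{LO}. So does $\bar v$, and therefore so does their minimum.

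By Lemma \ref{basic}(3), $u_-\le W\le\bar v$. So $W$ is continuous by Lemma \ref{visc}, and it is clearly nonincreasing in $r$. A tail ending below $v_+$ lies in $\Sigma$, so its phase is at least $-2C_0$. Hence $W(\cdot,r)\ge v_+$ for $r<-2C_0$. By \eqref{dbound}, for small $\eps$ we can prolong $\pi z_*|_{(-\infty,0]}$ to any point $(x,u_-(x)+\eps)$ with phase at most $D_\eps+1$. Hence $W(\cdot,r)\to u_-$ uniformly. We have constructed a front of speed $1$.

\medskip
\textit{Uniqueness of the speed.} Let $W$ be the profile of a front of speed $s$. Along a path of duration $T$ and lag $A$, the variable $r=t-\ell/s$ increases by
\[
A/s+(1-1/s)\,T .
\]

Suppose $s<1$. Choose $r(0)$ so large that $W(x_*(0),r(0))\le u_*(0)$. By \eqref{LO}, along $z_*$ we have $W(x_*(t),r(t))\le u_*(t)<v_+(x_*(t))$ for all $t>0$. But the lag of $z_*$ is bounded, so $r(t)\to-\infty$. This is a contradiction.

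Suppose $s>1$. Choose $(x,r)$ with $W(x,r)<v_+(x)$. By \eqref{LO}, for every $T$ there is an admissible curve of duration $T$ that starts at a point $(y,W(y,r'))$ and ends over $x$, strictly below $v_+$. Since $W\ge u_-$, this curve lies in $\Sigma$, and $W(y,r')<v_+(y)$ by Lemma \ref{basic}(3). But
\[
r'\le r+C_0/s-(1-1/s)\,T\longrightarrow-\infty\qquad\text{as }T\to\infty ,
\]
which is again a contradiction. \qed

\section{Proof of Theorem \ref{thmC}}

\subsection{Proof of \textbf{(C1)}}

Let $S$ be as in Lemma \ref{generate}. For $g\in S\setminus\{1\}$, Lemma \ref{min}(2) gives a closed orbit with $H\ge0$ in the free homotopy class of $g$. If $b_1(M)\ge2$, choose $g_1,g_2\in S$ with independent classes in $H_1(M,\R)$. The classes of the elements $g_1g_2^k$, $k\ge1$, are pairwise non-proportional. So their orbits are geometrically distinct. \qed

\subsection{Proof of \textbf{(C2)}}

For $g\in\pi_1(M,x_0)\setminus\{1\}$, let $T(g)\in(0,+\infty]$ be the least duration of a closed admissible curve in the class $g$ based at $\hat x_0$. Put
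\[
\mathsf h=\limsup_{T\to\infty}\frac1T\log\big(1+\#\{g:T(g)\le T\}\big).
\]
This number is finite by Lemma \ref{apriori}(2).

Choose a finite set $F\subset S\cup\{1\}$ that contains $1$ and generates $\pi_1(M,x_0)$. For $g\in F^n\setminus\{1\}$ we have $T(g)\le Cn$. If $\mathsf h=0$, then $\liminf|F^{n+1}|/|F^n|=1$, so a subsequence of the sets $F^n$ is a F\o lner sequence. Therefore $\mathsf h>0$ when $\pi_1(M)$ is not amenable, and (C2) follows from the next proposition.

\begin{proposition}\label{entropy}
If $\mathsf h>0$, there is an invariant probability measure $\mu$ on $\cK\cap\{H\ge0\}$ with $h_\mu(\Phi^1_H)\ge\mathsf h$.
\end{proposition}

\begin{proof}
Choose integers $T_k\to\infty$ such that the sets $\Gamma_k=\{g:T_k\le T(g)<T_k+1\}$ satisfy $T_k^{-1}\log|\Gamma_k|\to\mathsf h$. By Lemma \ref{min}(2), each $g\in\Gamma_k$ is represented by an orbit segment $z_g:[0,T(g)]\to\cC$ with $H\ge0$.

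Take $\eps>0$ small. If $z_g$ and $z_{g'}$ are $\eps$-close at the times $0,\dots,T_k-1$, their projections to $M$ stay within the injectivity radius of each other on $[0,T_k]$. Then $g^{-1}g'$ is represented by a loop of bounded length, so it lies in a fixed finite set. Hence there is $E_k\subset\Gamma_k$, containing a fixed proportion of $\Gamma_k$, whose initial points $z_g(0)$ are $(T_k,\eps)$-separated.

Cut off the vector field outside a neighbourhood of $\cC$, to obtain a flow on a compact space. Let $\mu$ be a weak limit point of the measures
\begin{equation}\label{empirical}
\mu_k=\frac1{|E_k|\,T_k}\sum_{g\in E_k}\int_0^{T_k}\delta_{z_g(t)}\,dt .
\end{equation}
It is invariant and supported in $\cK\cap\{H\ge0\}$.

We now use Misiurewicz's proof of the variational principle \cite[proof of Theorem 8.6]{Wa}. It shows that a weak limit of the orbit averages over $(T_k,\eps)$-separated sets $E_k$ has entropy at least $\lim T_k^{-1}\log|E_k|$. Apply this to the time-one map. Averaging over a unit time interval does not change the entropy, so $h_\mu(\Phi^1_H)\ge\mathsf h$.
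\end{proof}

\subsection{Proof of \textbf{(C3)}}

Under (F), the invariant measures on $\cK\cap H^{-1}(0)$ are supported on equilibria, by Section 3.4. So the closed orbits in (C1) have $H>0$. The normalized restriction of $\mu$ to $\{H>0\}$ has entropy at least $\mathsf h$.

Now consider the family $H_e$, $e\in(0,e_0)$. For a nontrivial free homotopy class $a$, let $T_a(e)$ be the least duration of a closed curve in $\Sigma_e$ that lies in the class $a$ and is admissible for $H_e$. This function is nondecreasing in $e$. If it is attained by an orbit with $H_e=0$, then Lemma \ref{speed}(2) gives
\[
T_a(e-C\delta^2)\le T_a(e)/(1+\delta)\qquad\text{for small }\delta>0 .
\]
So $T_a$ is not differentiable at $e$. There are countably many classes $a$. Hence, for almost every $e$, all the closed orbits in (C1) have $H_e>0$.

Similarly, $\mathsf h(e)$ is finite and nonincreasing in $e$. Suppose that $\mathsf h(e)>0$ and that the measure of Proposition \ref{entropy} satisfies $m=\mu(H_e=0)>0$. Fix a small $\delta>0$. Along the subsequence that converges to $\mu$, the measures \eqref{empirical} eventually give mass at least $3m/4$ to the open set $\{|H_e|<\delta\}$. So a proportion at least $m/4$ of the orbits $z_g$, $g\in E_k$, spend time at least $mT_k/2$ in this set.

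By Lemma \ref{speed}(2), these orbits can be accelerated to curves that are admissible for $H_{e-C\delta^2}$. The new curves have the same endpoints and homotopy classes, and durations at most $(1-m\delta/4)T_k+1$. Therefore
\[
\mathsf h(e-C\delta^2)\ge\frac{\mathsf h(e)}{1-m\delta/4},
\]
and $\mathsf h$ is not differentiable at $e$. Hence, for almost every $e$, the measure $\mu$ is carried by $\{H_e>0\}$. \qed

\section{Dynamics of the model system}

The following criterion produces reversible gaps from sign conditions alone.

\begin{proposition}\label{wall}
Let $\varphi_0\le\psi\le\varphi_1$, where $\varphi_0,\varphi_1$ are subsolutions of \eqref{hj} and $\psi\in C^1(M,\R)$ satisfies
\[
H(x,\psi(x),p)>0\qquad\text{for all }(x,p)\in T^*M .
\]
Then $\psi$ defines a reversible gap. Moreover, $S=\pi_1(M)$, and $\sigma(c)>0$ for all $c\ne0$.
\end{proposition}

\begin{proof}
We have $L(x,\psi(x),0)=-\min_pH(x,\psi(x),p)<0$. So every sufficiently slow path in $M$ lifts to a strict curve on the graph of $\psi$. Also $T^-_t\psi\ge\varphi_0$ and $T^+_t\psi\le\varphi_1$. Hence Lemma \ref{persist}(1) applies, and $S=\pi_1(M)$. By Lemma \ref{rotation}, $B$ contains a positive multiple of every integral class. So $0$ is an interior point of $B$.
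\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Proposition \ref{wall} with $\varphi_0=-\pi/2$, $\psi=\pi/2$ and $\varphi_1=3\pi/2$. Condition (F) holds, so the statements on regular classes and closed orbits follow from (A3), (C1) and (C3).

On the graph of $\psi$ we have $L=\frac12\|\dot x\|^2-V(x)-1$. So every path of speed at most $\kappa=\sqrt{2(1+\min V)}$ lifts to an admissible curve there. Hence $T(g)$ is at most $\kappa^{-1}$ times the length of a shortest loop in the class $g$. It follows that $\mathsf h$ is at least $\kappa$ times the volume entropy, and Proposition \ref{entropy} completes the proof.
\end{proof}

\begin{remark}
For $V=0$, the set $\{u=\pi/2,\ \|p\|=\sqrt2\}$ is invariant, has energy $2$, and carries the geodesic flow of $M$ at speed $\sqrt2$. Since $\dot u\ge\frac12\|\dot x\|^2-1$, no orbit in $\cK$ has a larger mean speed. Thus $B$ is the ball of radius $\sqrt2$ for the stable norm. The results above show that the minimizing dynamics of this geodesic flow has a counterpart for every $V$ with $|V|<1$, and more generally in every reversible gap.
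\end{remark}

\end{document}
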